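\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title[Minimality and disintegration of generic planar vector fields]{An elementary proof that generic planar vector fields are strongly minimal and disintegrated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Jaoui's theorem that the solutions of a generic planar polynomial vector field form a strongly minimal and disintegrated set. It works in every degree $d\geq 2$. Strong minimality comes from a comparison of leading terms, and disintegration from a Wronskian. The proof uses neither foliation theory nor the trichotomy theorem for differentially closed fields.
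\end{abstract}

\maketitle

\textbf{Poizat's question in dimension two.} Poizat asked whether a sufficiently general algebraic differential equation of order at least two is strongly minimal, and whether the algebraic relations among its solutions all come from relations between pairs. The history of the question is told in \cite{Ja1,Ja2}. Here we consider the systems
\[
x'=f(x,y),\qquad y'=g(x,y),\qquad\text{where}\quad f=\sum_{i+j\leq d}f_{i,j}x^iy^j,\quad g=\sum_{i+j\leq d}g_{i,j}x^iy^j
\]
have complex coefficients. We call the vector field $v=f\frac{\partial}{\partial x}+g\frac{\partial}{\partial y}$ \emph{generic of degree $d$} if the $(d+1)(d+2)$ numbers $f_{i,j},g_{i,j}$ are algebraically independent over $\Q$. We write $F$ for the field they generate.

\begin{thmx}[Jaoui]\label{A}
If $v$ is generic of degree $d\geq 2$, then its solutions in a differentially closed field form a strongly minimal and disintegrated set.
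\end{thmx}

For $d\geq 3$ this is the main theorem of \cite{Ja1}. The proof given there classifies the webs invariant under $v$. It also relies on the Camacho--Sad theorem, a separate theorem on orthogonality to the constants, the canonical base property, and the Petrovskii--Landis theorem on invariant curves. In \cite{Ja2}, Jaoui extended the result to all degrees $d\geq 2$ and all dimensions $n\geq 2$, using projective prolongations and results on generic foliations. Both papers obtain disintegration from the Hrushovski--Sokolovi\'c classification of strongly minimal sets \cite{HS}. For equations with differentially generic coefficients, see DeVilbiss and Freitag \cite{DF}.

The proof below is confined to the plane. Besides basic field theory, it uses only B\'ezout's theorem, the Nullstellensatz, and the two standard facts on differentially closed fields recalled in Section~\ref{dcf}.

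\medskip

\textbf{Invariant curves over differential fields.} Let $(K,\delta)$ be a differential field. For $P\in K[x,y]$, write $P^\delta$ for the result of differentiating the coefficients of $P$, and put $vP=f\frac{\partial P}{\partial x}+g\frac{\partial P}{\partial y}$. We deduce Theorem~\ref{A} from the following statement.

\begin{thmx}\label{B}
Let $v$ be generic of degree $d\geq 2$, and let $(K,\delta)$ be a differential field whose constants contain $F$. Then no $P\in K[x,y]\setminus K$ divides $P^\delta+vP$.
\end{thmx}

The idea is that $v$ raises degrees by $d-1$, while $\delta$ does not raise them at all. So the leading term of $P^\delta/P$ is governed by the homogeneous part of $v$ of degree $d$, and this forces $P^\delta=0$ once $P$ is normalized. What remains is the Petrovskii--Landis theorem, of which we include a short proof.

\medskip

\textbf{Disintegration without the trichotomy.} Suppose that a solution $b$ is algebraic over independent solutions $a_1,\dots,a_n$. Let $v_i$ be the derivation that moves $a_i$ along $v$ and fixes the other $a_j$. A Wronskian shows that every $v_ib$ is a multiple of $v(b)$. If $b$ depends on both $a_1$ and $a_2$, then some combination $E=v_1+\beta v_2$ kills $b$. But $a_1$ is still a solution of our system for the new derivation $E$. Theorem~\ref{B} holds over \emph{every} differential field, so it applies to $E$, and it shows that $b$ does not depend on $a_1$.

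\medskip

\textbf{Sources of the arguments.} The conclusion of Theorem~\ref{B} is Umemura's condition (J). Checking it by comparing terms of top weight is the classical method for Painlev\'e equations \cite{Ni1,Um}, and its equivalence with strong minimality is well known \cite{NP,DEJ}. Duan and Nagloo \cite{DN} treat Lotka--Volterra systems by a related direct computation. Nonresonance at infinity is a standard way to constrain invariant curves with constant coefficients; see Walcher \cite{Wa}. Our proof of the Petrovskii--Landis theorem combines two known devices: evaluating the cofactor at a singular point \cite{Jo,MNS}, and conjugating the singular points \cite{CS}. Linearizing the equation along a solution is central to \cite{PZ,Ja1,Ja2}, and Nishioka \cite{Ni2} proved the independence of the first Painlev\'e transcendents without model theory. The two steps that we have not found in earlier work are the descent in Section~\ref{descent} and the change of derivation in Section~\ref{disint}.

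\medskip

Section~1 records what genericity says about $v$ at infinity and at its zeros. Section~2 proves Theorem~\ref{B}, and Section~3 deduces Theorem~\ref{A}.

\tableofcontents

\section{Preliminaries on generic planar vector fields}

From now on, \textbf{$v$ is generic of degree $d\geq 2$}. All fields have characteristic zero, and $K$ always denotes a field containing $F$.

\subsection{Notation}
We write $vR$ for the derivative of $R\in K(x,y)$ along $v$, and $v(a)=(f(a),g(a))$ for the value of $v$ at a point $a$. The Jacobian matrix of $(f,g)$ is $J$. Its trace $\dv v$ is a polynomial of degree $d-1\geq 1$.

The \emph{leading form} $P^*$ of a nonzero polynomial $P$ is its homogeneous part of highest degree. For a quotient of polynomials we set $\deg(A/B)=\deg A-\deg B$ and $(A/B)^*=A^*/B^*$, with $\deg 0=-\infty$. Thus $\deg(R-R^*)<\deg R$ for $R\neq0$. By the quotient rule, a derivation that raises the degree of polynomials by at most $e$ does the same to rational functions. Finally, $v^*=f^*\frac{\partial}{\partial x}+g^*\frac{\partial}{\partial y}$.

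\subsection{The line at infinity}
Put $u=y/x$, $\varphi(u)=f^*(1,u)$ and $h(u)=g^*(1,u)-u\varphi(u)$. Then $v^*x=x^d\varphi(u)$ and $v^*u=x^{d-1}h(u)$. A homogeneous rational function of degree $k$ has the form $x^kr(u)$, and direct computation gives
\begin{equation}\label{top}
v^*\bigl(x^kr(u)\bigr)=x^{k+d-1}\,(k\varphi r+hr'),\qquad \dv v^*=x^{d-1}\bigl((d+1)\varphi+h'\bigr).
\end{equation}
Here primes denote derivatives in $u$.

\begin{lem}\label{nonres}
The polynomial $h$ has degree $d+1$. At each root $c$ of $h$, the numbers $\varphi(c)$ and $h'(c)$ are linearly independent over $\Q$.
\end{lem}

\begin{proof}
The coefficient of $u^{d+1}$ in $h$ is $-f_{0,d}$. The $d+2$ coefficients of $h$, together with the $d$ numbers $f_{d,0},\dots,f_{1,d-1}$, generate the same field as the $2d+2$ coefficients of $v^*$. They are therefore algebraically independent. In particular $h$ has simple roots. So $h'(c)$ is nonzero and algebraic over the field generated by the coefficients of $h$, whereas $\varphi(c)=f_{d,0}+f_{d-1,1}c+\cdots$ is transcendental over that field.
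\end{proof}

\begin{lem}\label{poles}
If $R\in K(x,y)$ is homogeneous and $v^*R$ is a polynomial, then $R$ is a polynomial.
\end{lem}

\begin{proof}
Write $R=x^kr(u)$. By \eqref{top}, $k\varphi r+hr'$ is a polynomial in $u$. Suppose that $r$ has a pole at $c\in K^{\alg}$, with leading term $\gamma(u-c)^{-j}$. If $h(c)\neq0$, then $k\varphi r+hr'$ has a pole of order $j+1$ at $c$. If $h(c)=0$, its coefficient of $(u-c)^{-j}$ is $\gamma\,(k\varphi(c)-jh'(c))$, which is nonzero by Lemma~\ref{nonres}. Both cases are impossible. Hence $r$ is a polynomial, and $R\in K[x,x^{-1},y]$. Genericity is preserved when $x$ and $y$ are exchanged, so also $R\in K[x,y,y^{-1}]$. Thus $R\in K[x,y]$.
\end{proof}

\subsection{The zeros of the vector field}

\begin{lem}\label{zeros}
The vector field $v$ has exactly $d^2$ zeros, and they are conjugate over $F$. Moreover:
\begin{itemize}
\item[(i)] if $p$ is a zero and $\lambda,\mu$ are the eigenvalues of $J(p)$, then $\lambda-\mu\notin F(p)$;
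\item[(ii)] a nonzero polynomial $S$ vanishing to order at least $m$ at every zero has degree at least $md$.
\end{itemize}
\end{lem}

\begin{proof}
The generic forms $f^*$ and $g^*$ are coprime. So $f$ and $g$ are coprime, and by B\'ezout's theorem $v$ has $d^2$ zeros in the affine plane, counted with multiplicity.

Let $p$ be one of them, and let $N=(d+1)(d+2)$. Consider the two coordinates of $p$ and the $N-2$ Taylor coefficients of $f$ and $g$ at $p$ of orders $1,\dots,d$. The coefficients of $v$ are universal integer polynomials in these $N$ numbers. So these numbers generate $F(p)$ over $\Q$, and they are algebraically independent because $\trdeg_\Q F=N$. If $q$ is another zero, matching the generators gives an isomorphism $F(p)\to F(q)$ that fixes $F$ and sends $p$ to $q$.

The entries $J_{11},J_{12},J_{21},J_{22}$ of $J(p)$ are four of the generators. Hence $\det J(p)\neq0$, so every zero is simple. Also $(\lambda-\mu)^2=(J_{11}-J_{22})^2+4J_{12}J_{21}$ has degree one in $J_{12}$, so it is not a square in $F(p)$. This proves (i).

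For (ii), the polynomials $f+tg$ with $t\in\Q$ are pairwise coprime, so one of them is coprime to $S$. It vanishes at all $d^2$ zeros, and B\'ezout's theorem gives $md^2\leq d\deg S$.
\end{proof}

\section{Invariant curves over differential fields}

\subsection{Curves with constant coefficients}
The next result goes back to Petrovskii and Landis; see \cite[Chapter V]{IY}.

\begin{prop}\label{PL}
No $P\in K[x,y]\setminus K$ divides $vP$.
\end{prop}

\begin{proof}
Suppose that $vP=QP$ with $Q\in K[x,y]$. Then $\deg Q\leq d-1$. Scale $P$ so that one coefficient of $P^*$ is $1$. The identity $vP=QP$ is a system of polynomial equations over $F$ in the other coefficients of $P$ and those of $Q$. By the Nullstellensatz it has a solution in a finite Galois extension of $F$. Replacing $P$ by its norm and $Q$ by its trace, we may assume that $P,Q\in F[x,y]$. Let $n=\deg P\geq1$.

The zeros of $v$ are conjugate over $F$, so $P$ vanishes to the same order $m\geq0$ at all of them. Let $p$ be a zero. Taking terms of order $m$ at $p$ in $vP=QP$, we see that $Q(p)$ is an eigenvalue of the linear part of $v$ at $p$, acting on forms of degree $m$. So for some $i\in\{0,\dots,m\}$,
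\[
Q(p)=i\lambda+(m-i)\mu=\tfrac m2(\dv v)(p)+\bigl(i-\tfrac m2\bigr)(\lambda-\mu).
\]
Since $Q(p)$ and $(\dv v)(p)$ lie in $F(p)$, Lemma~\ref{zeros}(i) gives $i=m/2$. The polynomial $Q-\frac m2\dv v$ therefore vanishes at every zero of $v$. Its degree is less than $d$, so $Q=\frac m2\dv v$ by Lemma~\ref{zeros}(ii).

The terms of degree $n+d-1$ in $vP=QP$ now give $v^*P^*=\frac m2(\dv v^*)P^*$. Write $P^*=x^nr(u)$. By \eqref{top},
\[
n\varphi+h\,r'/r=\tfrac m2\bigl((d+1)\varphi+h'\bigr).
\]
Evaluate this at a root $c$ of $h$. There $hr'/r$ takes the value $jh'(c)$, where $j$ is the order of $r$ at $c$. By Lemma~\ref{nonres} we may compare the coefficients of $\varphi(c)$, and we get $n=m(d+1)/2$. Hence $m\geq1$, and $n<md$ because $d\geq2$. This contradicts Lemma~\ref{zeros}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{descent}
Extend $\delta$ to a derivation $R\mapsto R^\delta$ of $K(x,y)$ by $x^\delta=y^\delta=0$, and put
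\[
DR=R^\delta+vR.
\]
The coefficients of $v$ are constants, so $\delta$ commutes with $v$ and with $D$.

Suppose that $DP=QP$ with $P,Q\in K[x,y]$ and $P\notin K$. The condition $P\mid DP$ is unchanged when $P$ is multiplied by an element of $K^\times$, so we may assume that one coefficient of $P^*$ is $1$. Put $I=P^\delta/P$. Since $\delta$ and $D$ commute,
\[
DI=(DP/P)^\delta=Q^\delta .
\]

Assume that $I\neq0$, and let $k=\deg I$. We have
\[
Q^\delta-v^*I^*=v^*(I-I^*)+(v-v^*)I+I^\delta .
\]
The three terms on the right have degrees at most $k+d-2$, $k+d-2$ and $k$. As $d\geq2$, all three degrees are less than $k+d-1$. But $v^*I^*$ is either zero or homogeneous of degree $k+d-1$, and in the second case it must be the leading form of $Q^\delta$. In both cases $v^*I^*$ is a polynomial. By Lemma~\ref{poles}, so is $I^*=(P^\delta)^*/P^*$.

Since $\deg P^\delta\leq\deg P$, it follows that $(P^\delta)^*$ is a nonzero scalar multiple of $P^*$. This is impossible, because the monomial of $P^*$ with coefficient $1$ does not occur in $P^\delta$. Hence $P^\delta=0$. Then $vP=QP$, which contradicts Proposition~\ref{PL}. \qed

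\subsection{Algebraic functions}
We will apply the following form of Theorem~\ref{B} to several derivations of one field.

\begin{cor}\label{key}
Let $E$ be a derivation of a field $M$. Let $K\subset M$ be an algebraically closed subfield with $E(K)\subset K$ and $E(F)=0$. Let $a\in M^2$ be a transcendence basis of $M$ over $K$ such that $Ea=v(a)$. If $w\in M$ satisfies $Ew=qw$ for some $q\in K[a]$, then $w\in K$.
\end{cor}

\begin{proof}
Identify $K(a)$ with $K(x,y)$. Then $E$ restricts to the derivation $D$ attached to the differential field $(K,E|_K)$. Let $w^s+c_1w^{s-1}+\dots+c_s=0$ be the minimal equation of $w$ over $K(a)$. Apply $E-sq$ to it:
\[
\sum_{j=1}^s(Dc_j-jqc_j)\,w^{s-j}=0.
\]
By minimality, $Dc_j=jqc_j$ for every $j$. If $c_j\neq0$, write $c_j=A/B$ in lowest terms. Then $B\,DA-A\,DB=jqAB$, so $A\mid DA$ and $B\mid DB$. By Theorem~\ref{B}, $A$ and $B$ lie in $K$. Hence $w$ is algebraic over $K$.
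\end{proof}

\section{Minimality and disintegration}

\subsection{Differentially closed fields}\label{dcf}
Fix a saturated differentially closed field $(\U,\delta)$ whose constants contain $F$, and let
\[
X=\{a\in\U^2 : \delta a=v(a)\}.
\]
For $P\in\U[x,y]$ and $a\in X$, the chain rule gives $\delta(P(a))=(DP)(a)$. We use two standard facts \cite{Ma}.
\begin{itemize}
\item The theory $\mathbf{DCF}_0$ eliminates quantifiers. The derivatives of a point of $X$ are polynomials in its coordinates. So every definable subset of $X$ is a Boolean combination of sets $\{a\in X: P(a)=0\}$ with $P\in\U[x,y]$.
\item The model-theoretic algebraic closure of a set is the field-theoretic algebraic closure of the differential field it generates. So $\acl(K\cup S)=K(S)^{\alg}$ for every differential subfield $K\supset F$ and every $S\subset X$.
\end{itemize}

The set $X$ is \emph{strongly minimal} if it is infinite and each of its definable subsets is finite or cofinite. It is then \emph{disintegrated} if every $b\in X$ that is algebraic over $F$ and a nonempty set $S\subset X$ is algebraic over $F$ and a single element of $S$. We prove the latter with any differential subfield $k\supset F$ in place of $F$.

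\subsection{Strong minimality}

\begin{prop}\label{minimal}
The set $X$ is strongly minimal. For every differential subfield $K\supset F$ of $\U$ and every $a\in X$, the transcendence degree of $K(a)$ over $K$ is $0$ or $2$.
\end{prop}

\begin{proof}
Let $P\in K[x,y]$ be irreducible. By Theorem~\ref{B}, $P$ and $DP$ are coprime. So they have finitely many common zeros, all algebraic over $K$. Every $a\in X$ with $P(a)=0$ is one of these, because $(DP)(a)=\delta(P(a))=0$. This proves the second assertion. Taking $K=\U$, it also shows that every definable subset of $X$ is finite or cofinite.

Finally, $(x,y)$ is a solution in the differential extension $(\U(x,y),D)$ of $\U$, and it differs from every point of $\U^2$. Since $\U$ is existentially closed, $X$ has a point outside any given finite set. So $X$ is infinite.
\end{proof}

\subsection{Disintegration}\label{disint}

\begin{prop}\label{trivial}
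Let $k\supset F$ be a differential subfield of $\U$, and let $a_1,\dots,a_n,b\in X$ with $n\geq1$. If $b$ is algebraic over $k(a_1,\dots,a_n)$, then $b$ is algebraic over $k(a_i)$ for some $i$.
\end{prop}

\begin{proof}
Take a counterexample with $n$ minimal, so that $n\geq2$. Consider the differential fields
\[
M=k(a_1,\dots,a_n)^{\alg},\qquad K_i=k(a_j: j\neq i)^{\alg}\quad(i=1,2).
\]
By minimality, $b$ is not algebraic over $K_i$, and therefore neither is $a_i$. By Proposition~\ref{minimal}, each of the pairs $a_i$ and $b$ is a transcendence basis of $M$ over $K_i$.

Let $v_i$ be the unique derivation of $M$ that vanishes on $K_i$ and satisfies $v_ia_i=v(a_i)$. The derivation $\delta v_i-v_i\delta$ vanishes on $K_i$. It also vanishes on $a_i$, since $\delta v_ia_i$ and $v_i\delta a_i$ both equal $J(a_i)v(a_i)$. So $v_i$ commutes with $\delta$ on $M$.

\begin{claim}
For $i=1,2$, there is $\mu_i\in K_1$ such that $v_ib=\mu_i\,v(b)$.
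\end{claim}

Apply $\delta$ and $v_i$ to the equation $\delta b=v(b)$. We find that the vectors $v(b)$ and $v_ib$ both solve the linear system
\begin{equation}\label{var}
\delta\xi=J(b)\,\xi .
\end{equation}
Their Wronskian $W=\det(v(b),v_ib)$ therefore satisfies $\delta W=(\dv v)(b)\,W$. Corollary~\ref{key}, applied with $(E,K,a)=(\delta,K_1,b)$, gives $W\in K_1$. If $W\neq0$, then $(\dv v)(b)=\delta W/W\in K_1$. This is impossible, since $\dv v$ has positive degree and the coordinates of $b$ are algebraically independent over $K_1$. So $W=0$.

As $v(b)\neq0$, we can write $v_ib=\mu_iv(b)$ with $\mu_i\in M$. Substituting in \eqref{var} gives $\delta\mu_i=0$. The same application of Corollary~\ref{key} then gives $\mu_i\in K_1$, and the claim is proved.

\smallskip

If $\mu_2=0$, then $v_2$ kills both coordinates of $b$. By Corollary~\ref{key} applied with $(v_2,K_2,a_2)$, they lie in $K_2$, which is false. So $\mu_2\neq0$, and we can form the derivation
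\[
E=v_1-\frac{\mu_1}{\mu_2}\,v_2 .
\]
The derivation $v_2$ preserves $k(a_2,\dots,a_n)$, and hence its algebraic closure $K_1$. Since $v_1$ vanishes on $K_1$ and $\mu_1/\mu_2\in K_1$, we get $E(K_1)\subset K_1$. Moreover
\[
E(F)=0,\qquad Ea_1=v(a_1),\qquad Eb=0 .
\]
By Corollary~\ref{key} applied with $(E,K_1,a_1)$, both coordinates of $b$ lie in $K_1$. This is a contradiction.
\end{proof}

Propositions~\ref{minimal} and~\ref{trivial} together prove Theorem~\ref{A}. \qed

\begin{rem}
Genericity enters Corollary~\ref{key} and this section only through Theorem~\ref{B} and the fact that $\dv v$ is not constant. So any planar polynomial vector field with constant coefficients that has these two properties is strongly minimal and disintegrated, by the same proof.
\end{rem}

\end{document}
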